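\documentclass[12pt]{article}
\usepackage{a4,amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fgt}{\widehat{\mathfrak{g}}}
\newcommand{\fst}{\widehat{\mathfrak{s}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\ct}{\mathrm{ct}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\KL}{KL_k(\mathfrak{g})}
\newcommand{\KLo}{KL_k^0(\mathfrak{g})}
\newcommand{\U}{\mathcal{U}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\bt}{\boxtimes}
\newcommand{\ov}{\overline}

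\begin{document}

\begin{center}
{\Large\bf Affine vertex operator superalgebras beyond boundary admissible levels and quantum groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $\fg$ be $sl(m|n)$ with $m\ne n$, or $osp(2n|2m)$ with $n\ge2$. Let $k+h^\vee=(h^\vee+N)/u$ be a positive fraction in lowest terms, with $u$ odd in the second case. Li and Wang proved that at the boundary admissible levels, where $N=0$, the category $\KL$ of finite-length generalized $L_{\fgt}(k,0)$-modules is a ribbon fusion supercategory. We determine $\KL$ for all $0\le N<n$. We first classify its irreducible objects and show that it is a ribbon supercategory. We then prove that its integral part is ribbon equivalent to the category, in general not semisimple, of all finite-dimensional supermodules for Lusztig's quantum $GL_N$, respectively $Sp_{2N}$, at a root of unity. For $osp(2n|2m)$ this is all of $\KL$, and for $sl(m|n)$ one has to adjoin a single simple current. Finally, we show that the bound $N<n$ is optimal.
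\end{abstract}

\section{Introduction}

Kazhdan and Lusztig \cite{KL} constructed braided tensor categories of modules for affine Lie algebras at negative levels and identified them with categories of modules for quantum groups. At admissible levels, Creutzig, Huang and Yang \cite{CHY} obtained a braided tensor structure on the ordinary modules of the simple affine vertex operator algebra $L_{\fgt}(k,0)$. In type $A$, Liu and Wang \cite{LiuW} recently identified this category with a semisimplified category of tilting modules; see also \cite{CGY}, which extends the level-rank duality of \cite{OS}. General tools are now available as well. Huang \cite{H25} constructed the tensor product of $C_1$-cofinite modules. Building on Etingof and Penneys \cite{EP}, McRae \cite{Mc26} proved rigidity when the algebra is simple and self-dual and these modules are closed under contragredients.

For a Lie superalgebra $\fg$, less is known about the category $\KL$ of finite-length generalized $L_{\fgt}(k,0)$-modules. It has been studied for $gl(1|1)$ \cite{CMY22}, for $osp(1|2n)$ at irrational levels \cite{CMY26}, and at special levels where it is semisimple \cite{CY,AMP,AALY}. Kac and Wakimoto \cite{KW01} described the integrable highest weights. Gorelik and Kac \cite{GK25} classified the admissible levels and proved rationality in the category $\mathcal O$ at the boundary ones. Using this and their classification \cite{LW26}, Li and Wang \cite{LW} showed, for basic classical $\fg\ne D(2|1;a)$ at boundary admissible level, that a Cartan subalgebra acts semisimply on ordinary modules and that these modules form a ribbon fusion supercategory equal to $\KL$. The fusion rules and the braiding are not computed there, and the proof depends on complete reducibility.

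In this paper we go beyond the boundary levels and determine the category. Let $\fg=sl(m|n)$ with $m\ne n$ and $h^\vee=m-n$, or let $\fg=osp(2n|2m)$ with $n\ge2$ and $h^\vee=m-n+1$. Suppose that
\[
k+h^\vee=\frac pu,\qquad p=h^\vee+N,\qquad 0\le N<n,
\]
where $p,u$ are coprime positive integers and $u$ is odd in the second case. When $h^\vee>0$, the admissible levels are those with $N\ge0$ \cite{GK25}, and the boundary levels are those with $N=0$. We also allow $h^\vee\le0$. Our main result, Theorem~\ref{thm:main}, gives equivalences of ribbon supercategories
\begin{align*}
KL_k^0(sl(m|n))&\simeq \mathrm{Rep}_q(GL_N)\bt\mathrm{sVec},& q&=e^{-\pi iu/p},\\
KL_k(osp(2n|2m))&\simeq \mathrm{Rep}_q(Sp_{2N})\bt\mathrm{sVec},& q&=e^{-\pi iu/2p}.
\end{align*}
Here $\mathrm{Rep}_q$ is the whole category of finite-dimensional modules for Lusztig's quantum group, with braiding and twist normalized as in Section~2.3, and $KL_k^0$ consists of the modules with integral weights. The category $KL_k(sl(m|n))$ is the sum of $u$ translates of $KL_k^0$ by powers of a simple current. Thus the quantum group is attached neither to $\fg$ nor to its even part, and its rank is the distance $N$ from the boundary. For these algebras the theorem of Li and Wang is the case of rank zero. For $N>0$ there are infinitely many irreducible objects, and the category is usually not semisimple. We also show that the description fails for every $N\ge n$. For $sl(m|n)$ and $N\ge0$, a Cartan subalgebra acts semisimply on all ordinary modules if and only if $N<n$.

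To classify the irreducible modules, we bound their highest weights by reducing to Arakawa's theorem \cite{Ar16} for a simple ideal of $\fg_{\bar0}$. This method is due to Gorelik, Serganova and Kac \cite{GS22,GK25}. We construct the modules from chains of intertwining operators obtained by the method of \cite{Mc20}. We then prove that highest weight modules have finite length, so that \cite{Mc26} applies. To identify the category, we compare tensor powers of the two natural objects by means of skein relations, in the spirit of \cite{KWe,TW}, and pass to the abelian category as in \cite{BEO}. The remaining difficulty is that $\KL$ might have more extensions than the quantum group category. We show that an additional extension would produce a transparent object, and then a self-extension of an irreducible module. Such self-extensions are excluded by an odd isotropic root, as in \cite{LW}. We do not treat the other basic classical Lie superalgebras, and we do not identify $\KL$ outside the stated range.

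Section~2 contains notation and preliminary lemmas. In Section~3 we classify the irreducible ordinary modules and prove rigidity. In Section~4 we construct the equivalence, derive its consequences and prove that the range is sharp.

\section{Preliminaries}

In this section we fix notation, prove three lemmas on modules and intertwining operators, and collect the facts about quantum groups that we need.

\subsection{Affine Lie superalgebras}

We treat the following two cases together.
\[
\begin{array}{c|ccccccc}
 &\fg&\fs&\theta&h^\vee&d&\tau&G\\ \hline
\mathrm A& sl(m|n),\ m\ne n& sl_m&\ve_1-\ve_m&m-n&1&1/h^\vee&GL_N\\
\mathrm C& osp(2n|2m),\ n\ge2& sp_{2m}&2\ve_1&m-n+1&2&0&Sp_{2N}
\end{array}
\]
Here $m,n\ge1$, and $\fs$ is an ideal of $\fg_{\bar0}$ with highest root $\theta$ and dual Coxeter number $h^\vee+n$. The natural module $E$ has weights $\ve_1,\dots,\ve_m,\eta_1,\dots,\eta_n$ for the Cartan subalgebra $\fh$, together with their negatives in case C. We declare the vectors of weight $\pm\eta_j$ to be even. The form is given by $(\ve_i,\ve_j)=-(\eta_i,\eta_j)=\delta_{ij}/d$. In case A this is the form of $gl(m|n)$, and weights of $\fg$ are taken modulo the supertrace. Unless stated otherwise, highest weights and the Weyl vector $\rho$ refer to the distinguished order $\ve_1,\dots,\ve_m,\eta_1,\dots,\eta_n$. The minimal imaginary root of $\fgt$ is $\delta$. We assume
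\begin{equation}\label{eq:level}
\kappa:=k+h^\vee=p/u,\quad p,u\in\Z_{>0},\quad \gcd(u,dp)=1,\quad N:=p-h^\vee\ge0 .
\end{equation}
\emph{Except in Propositions~\ref{prop:exist} and~\ref{prop:sharp}, we also assume $N<n$.} In case A this means $p<m$.

Let $E^+\subseteq E$ be the span of the vectors of weights $\ve_i,\eta_j$. Let $\lambda$ be a partition of $r$ with at most $n$ rows. The Schur functor $S_\lambda(E^+)$ is an irreducible $gl(m|n)$-module with highest weight
\begin{equation}\label{eq:hook}
\Lambda_\lambda=\sum_{i\le m}\lambda^T_i\ve_i+\sum_{j\le n}\max(\lambda_j-m,0)\eta_j,
\end{equation}
and its multiplicity space in $(E^+)^{\otimes r}$ is the Specht module of $\lambda$ \cite{CW}. It generates a highest weight $\fg$-submodule $E_\lambda\subseteq E^{\otimes r}$. Write $\ct(b)=j-i$ for a box $b$ in row $i$ and column $j$. The Casimir operator acts on $E_\lambda$ by
\begin{equation}\label{eq:cas}
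\sum_{b\in\lambda}\big(h^\vee-2\ct(b)\big)-\tau r^2\quad(\mathrm A),\qquad
\sum_{b\in\lambda}\big(h^\vee-\tfrac12-\ct(b)\big)\quad(\mathrm C).
\end{equation}
Let $\Omega\in\fg\otimes\fg$ be the Casimir tensor and $\mathsf P$ the super flip. In case A, $\Omega=-\mathsf P-\tau$ on $E\otimes E$ and $\Omega=\mathsf Q+\tau$ on $E^*\otimes E$. In case C, $E^*=E$ and $2\Omega=\mathsf Q-\mathsf P$. In both cases $\mathsf Q$ factors through the contraction $E^*\otimes E\to\C$.

\subsection{Modules for the vertex operator superalgebra $L_{\fgt}(k,0)$}

Put $V=L_{\fgt}(k,0)$. A grading-restricted generalized $V$-module is a sum of finite-dimensional generalized $L(0)$-eigenspaces, with eigenvalues bounded below in each coset of $\Z$. It is \emph{ordinary} if $L(0)$ is semisimple. The category $\KL$ consists of the grading-restricted generalized modules of finite length. Modules are $\Z_2$-graded, $\Hom$ includes odd maps, and irreducible modules are listed up to parity.

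For such a module put $\ov M=M/\fgt_{<0}M$. This is a $\fg$-module, on which $2\kappa L(0)$ acts as the Casimir operator, and $M$ is $C_1$-cofinite exactly when $\dim\ov M<\infty$. By a \emph{highest weight $V$-module} we mean an ordinary module $H$ generated by a highest weight vector; we identify $\ov H$ with its top level. For a finite-dimensional $\fg$-module $T$, let $\Ind(T)$ be the induced $\fgt$-module of level $k$, and let $W(T)$ be its largest quotient that is a $V$-module.

Let $M'$ be the contragredient of $M$, and let $M^\vee$ be its twist by the Chevalley automorphism. The duality $\vee$ is exact and fixes the irreducible modules. If $H$ is a highest weight $V$-module, then $H^\vee$ has a unique singular vector up to scalars.

\begin{thm}[\cite{H25}; {\cite[Theorem 4.4]{Mc26}}]\label{thm:HM}
The $C_1$-cofinite grading-restricted generalized $V$-modules form a braided monoidal supercategory, with right exact product $\bt$ and twist $\vartheta=e^{2\pi iL(0)}$. If this category is closed under contragredients, then it is an abelian ribbon supercategory, with duals given by contragredients.
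\end{thm}

The second statement applies because $V$ is simple and self-contragredient.

\begin{lem}\label{lem:flag}
Let $M$ be $C_1$-cofinite, and let $\ov M$ be filtered by highest weight $\fg$-modules $T_1,\dots,T_t$. Then $M$ is filtered by highest weight $V$-modules whose top levels are $T_1,\dots,T_t$ in some order.
\end{lem}

\begin{proof}
If $\ov M=0$ then $M=0$. Otherwise choose a conformal weight of minimal real part. Its generalized eigenspace is killed by $\fgt_{>0}$ and maps isomorphically onto a generalized Casimir eigenspace of $\ov M$. The filtration of $\ov M$ splits along these eigenspaces, so we may assume that $T_1$ is a submodule of this one. It generates a highest weight module $H$ with $\ov{M/H}=\ov M/T_1$, and we use induction.
\end{proof}

\begin{lem}\label{lem:top}
If $H_1,H_2$ are highest weight $V$-modules, then $\ov{H_1\bt H_2}$ is a quotient of $\ov H_1\otimes\ov H_2$. For $C_1$-cofinite $M_1,M_2$, every weight of $\ov{M_1\bt M_2}$ is the sum of a weight of $\ov M_1$ and a weight of $\ov M_2$.
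\end{lem}

\begin{proof}
The argument is standard. Let $\mathcal Y$ be the canonical intertwining operator. A functional $w'$ on $\ov{H_1\bt H_2}$ is determined by the numbers $\langle w',\mathcal Y(w_1,1)w_2\rangle$, and the Ward identities reduce these to the case $w_i\in\ov H_i$. The second claim follows from Lemma~\ref{lem:flag} and right exactness.
\end{proof}

The next lemma is a version of the main theorem of \cite{Mc20}.

\begin{lem}\label{lem:res}
Let $\phi:T_1\otimes T_2\to T_3$ be a surjection, where the $T_i$ are finite-dimensional highest weight $\fg$-modules, and let $\omega$ be the scalar with $\phi\circ\Omega=\omega\phi$. Suppose that no $\omega+s\kappa$ with $s\in\Z_{>0}$ is an eigenvalue of $\Omega$ on $T_1\otimes T_2$. Then there is a surjection $W(T_1)\bt W(T_2)\to W(T_3)$.
\end{lem}

\begin{proof}
Let the shifted level $\kappa'$ vary, identifying $\Ind(T_i)$ with $U(\fgt_{<0})\otimes T_i$. For all but countably many $\kappa'$, comparison of $L(0)$ with the Casimir operator gives $\Ind(T_3)\cong\Ind(T_3^*)'$. Then $\phi$ extends to an intertwining operator $\mathcal Y$ among the modules $\Ind(T_i)$ \cite{FZ}. Write its restriction to $T_1\otimes T_2$ as $\sum_{s\ge0}\phi_sx^{\omega/\kappa'+s}$, with $\phi_0=\phi$. The Knizhnik--Zamolodchikov (KZ) equation reads
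\[
\phi_s\circ(\omega+s\kappa'-\Omega)=\sum_{j=1}^s\sum_a x_a(-j)\circ\phi_{s-j}\circ(x^a\otimes1),
\]
where $\sum_ax_ax^a$ is the Casimir operator. So each $\phi_s$ is rational in $\kappa'$ and regular at $\kappa$. By the Jacobi identity the same holds for all matrix coefficients of $x^{-\omega/\kappa'}\mathcal Y$. Hence $\mathcal Y$ specializes to an intertwining operator at $\kappa$, which is surjective since its image contains $T_3$.

Compose it with $\Ind(T_3)\to W(T_3)$. The maximal ideal of the universal affine vertex superalgebra now annihilates the target. By weak commutativity and skew-symmetry, the operator factors through $W(T_1)$ and $W(T_2)$.
\end{proof}

\subsection{Quantum groups}

Put $q^x=e^{-\pi ix/d\kappa}$, so that $q^2$ has order $dp$. Let $P^+\subset\Z^N$ be the set of dominant weights of $G$, and let $\rho_G$ be half the sum of its positive roots. Put
\[
|\lambda|=\sum\lambda_i,\quad \|\lambda\|=\sum|\lambda_i|,\quad
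\langle\lambda,\mu\rangle=\sum\lambda_i\mu_i+\tau|\lambda||\mu|,\quad
\chi(\lambda)=\langle\lambda,\lambda+2\rho_G\rangle .
\]
Let $\U=\mathrm{Rep}_q(G)\bt\mathrm{sVec}$ be the category of finite-dimensional $\Z_2$-graded modules, with weights in $\Z^N$, for Lusztig's divided power quantum group of $G$. We use the $R$-matrix with Cartan part $q^{\langle\cdot,\cdot\rangle}$, and the standard twist multiplied by $(-1)^{u|\lambda|}$ in weight $\lambda$. Thus the twist of the irreducible module $L_q(\lambda)$ is $(-1)^{u|\lambda|}q^{\chi(\lambda)}$. For $N=0$ we have $P^+=\{0\}$ and $\U=\mathrm{sVec}$.

Let $\square=(1,0,\dots,0)$ and $Y=L_q(\square)$. Let $n_r(\lambda)$ be the multiplicity of the irreducible $G$-module of highest weight $\lambda$ in the $r$-th tensor power of the natural one. It counts the paths of length $r$ from $\emptyset$ to $\lambda$ through partitions with at most $N$ rows, where each step adds a box (case A), or adds or removes a box (case C). We use the following facts.

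\medskip\noindent
(Q1) The module $Y^{\otimes r}$ is tilting for every value of $q$ \cite{Pa}. So $\dim\Hom(Y^{\otimes r},Y^{\otimes s})=\sum_\lambda n_r(\lambda)n_s(\lambda)$, and the space of maps from $Y^{\otimes r}$ to the dual Weyl module $\nabla_q(\lambda)$ has dimension $n_r(\lambda)$. For our $q$, the braid group algebra $\C\Br_r$ surjects onto $\End(Y^{\otimes r})$ \cite{DPS,Hu}.

\medskip\noindent
(Q2) For a simple root $\alpha_i$ of $G$, let $\ell_i$ be the order of $q^{\langle\alpha_i,\alpha_i\rangle}$; it divides $dp$. Call $\lambda\in P^+$ a \emph{Steinberg weight} if $\ell_i$ divides $(\lambda+\rho_G)(\alpha_i^\vee)$ for all $i$. Then $L_q(\lambda)=\nabla_q(\lambda)$ is projective, being the product of the Steinberg module and a Frobenius pullback. The category $\U$ has enough projectives, and they coincide with the injectives. These results hold at all roots of unity \cite{Ne}.

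\medskip\noindent
(Q3) If $\mu\in P^+\cap dp\Z^N$ lies in the root lattice of $G$, then $0$ is a weight of $L_q(\mu)$. Indeed, $\mu$ lies in $\sum\Z\ell_i\alpha_i$, the root lattice of the Frobenius dual group, and $L_q(\mu)$ has the character of the corresponding irreducible module for that group \cite{Ne}.

\medskip
We fix a partition $\lambda_0$ that is a Steinberg weight and put $\St=L_q(\lambda_0)$. It is a summand of $Y^{\otimes|\lambda_0|}$.

\section{Ribbon supercategory $\KL$}

In this section we bound the highest weights of the irreducible ordinary modules and construct all the modules allowed by the bound. Then we prove that $\KL$ is a ribbon supercategory.

\subsection{A bound on highest weights}

The following is a variant of results in \cite{GS22,GK25}. We include a proof because $k$ need not be admissible for $\fg$. Let $\mathfrak b_\theta$ be the distinguished Borel subalgebra in case C, and the one given by the order $\ve_1,\dots,\ve_{m-1},\eta_1,\dots,\eta_n,\ve_m$ in case A. Its highest root is $\theta$.

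\begin{prop}\label{prop:bound}
Let $L$ be an irreducible ordinary $V$-module, and let $\Lambda$ be the highest weight of $\ov L$ for $\mathfrak b_\theta$. In case A, assume that $(\Lambda,\ve_m-\eta_1)$ lies in $\Z$ or outside $\frac1u\Z$. Then $(\Lambda,\theta)\le N$.
\end{prop}

\begin{proof}
A generic real point $x$ of the Cartan subalgebra defines a Borel subalgebra of $\fgt$, in which $\xi+j\delta$ is positive when $\xi(x)+j>0$. Start from a small $x$ that defines $\mathfrak b_\theta$. Increase $\ve_1(x)$, keeping the other coordinates fixed, and stop just before the wall of $\alpha=u\delta-\theta$. The walls crossed are those of the roots
\[
\gamma=j\delta-\ve_1+\xi,\qquad 0<j<u,
\]
where $\xi\ne\ve_1$ is a weight of $E$, and where $2j<u$ in case C unless $\xi=-\ve_1$. The even ones are roots of $\fst$. By \eqref{eq:level} and our assumption, the weights of $L$ and of $V$ are non-integral on $\gamma^\vee$ for even $\gamma$, and are not orthogonal to any odd $\gamma$.

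At an odd wall, a highest weight module therefore remains a highest weight module, and its highest weight decreases by $\gamma$. At an even wall, with $sl_2$-triple $e,h,f$, apply Arkhipov's twisting functor $M\mapsto M[f^{-1}]/M$. By non-integrality, $M$ is a direct sum of irreducible Verma modules over $sl_2$, and the functor turns them into irreducible lowest weight modules. So it is exact and induces a bijection on $sl_2$-submodules. For such a submodule $M_0$ we have $(\fgt M_0)[f^{-1}]=\fgt\,(M_0[f^{-1}])$, since $\mathrm{ad}f$ is nilpotent. Hence the bijection preserves $\fgt$-submodules, and likewise $\fst$-submodules. A highest weight vector $v$ gives the highest weight vector $f^{-1}v$ for the next Borel subalgebra, whose weight is larger by $\gamma$.

Let $\A$ be the composite of these functors, and call $M$ \emph{$\alpha$-finite} if $\fgt_{-\alpha}$ acts locally nilpotently on $\A M$. This property passes to $\fst$-subquotients. The sum of $(\gamma,\alpha)$ over the even walls minus the sum over the odd walls is $(u-1)h^\vee$. So $\A L$ is irreducible, and its highest weight takes on $\alpha^\vee$ the value
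\[
uk-(\Lambda,\theta)+(u-1)h^\vee=N-(\Lambda,\theta).
\]
Thus $L$ is $\alpha$-finite if and only if $(\Lambda,\theta)\le N$. The same criterion holds for irreducible ordinary $\fst$-modules, with $N$ replaced by $N'=N+(u-1)n$. Note that $k+h^\vee_\fs=(h^\vee_\fs+N')/u$, so $k$ is admissible for $\fs$.

Since $N\ge0$, the module $V$ is $\alpha$-finite. So every composition factor of the $\fst$-module generated by the vacuum has a dominant integral highest weight $\Lambda'$ with $(\Lambda',\theta)\le N'$. Such a weight is regular dominant for the integral Weyl group, and linkage forces $\Lambda'=0$. Hence $\fs$ generates the simple vertex algebra $L_{\fst}(k,0)$ inside $V$.

By \cite{Ar16}, a highest weight module for $L_{\fst}(k,0)$ is irreducible and admissible. The $\fst$-module generated by the highest weight vector of $L$ is therefore $\alpha$-finite. So $\fgt_{-\alpha}$ is nilpotent on a non-zero vector of the irreducible module $\A L$, and $L$ is $\alpha$-finite.
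\end{proof}

\subsection{Spectral flow}

In this subsection we are in case A. For a $\fg_{\bar0}$-dominant integral weight $\Lambda$, put $a_i=(\Lambda+\rho,\ve_i)$ and $b_j=(\Lambda+\rho,\eta_j)$. These \emph{entries} are defined up to a common shift. They form sets $A=\{a_1>\dots>a_m\}$ and $B=\{b_1<\dots<b_n\}$. For $\Lambda=0$ we have $A=\{1,\dots,m\}$ and $B=\{1,\dots,n\}$.

Consider the chain of Borel subalgebras obtained by moving $\ve_m$ past $\eta_1,\dots,\eta_n$, then $\ve_{m-1}$, and so on. When $\ve_i$ passes $\eta_j$, the entries of the highest weight of an irreducible module change by the rule for odd reflections: if the two entries are equal, both increase by $1$, and otherwise nothing changes. In total, the entry $x$ of $\ve_i$ becomes the least $y\in x+\Z_{\ge0}$ outside $B$, and if $y\ne x$ then $y$ replaces $x$ in $B$.

Let $z\in\fh$ define the grading $\fg=\fg_{-1}\oplus\fg_0\oplus\fg_1$, so that $(z,z)=mn/(n-m)$. The spectral flow $\sigma M$ of a $V$-module $M$ is the same space, on which $x(j)$ acts as $x(j+i)+\delta_{j,0}k(z,x)$ for $x\in\fg_i$, and $L(0)$ acts as $L(0)+z(0)+\frac k2(z,z)$. It is again a $V$-module \cite{Li97}. A highest weight vector of $M$ for the last Borel subalgebra of the chain is a highest weight vector of $\sigma M$ for the first one. So $\sigma^{\pm1}$ preserves irreducible ordinary modules. The Weyl vectors at the two ends of the chain differ by $-h^\vee\sum\ve_i$. Hence $\sigma$ acts on entries by running through the chain and then adding $\kappa$ to every $a_i$.

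For $\lambda\in P^+$, let $(e_j)_{j\in\Z}$ be the increasing enumeration of $\Z\setminus\{m+i-\lambda_i\mid1\le i\le N\}$ with $e_j=j$ for $j\ll0$. Define $\Lambda_\lambda$ by
\begin{equation}\label{eq:AB}
A=\{e_1,\dots,e_m\},\qquad \Z\setminus B=\{e_j\mid j\le0\}\cup\{e_j-p\mid j>m\}.
\end{equation}
Since $e_j-p=j-m+n$ for $j\gg0$, the set $B$ has $n$ elements. If $\lambda$ is a partition, then $e_{m+1-j}=m+1-j+\lambda_j^T$ for $j\ge1$, and we recover \eqref{eq:hook}. Put $\varpi=(1,\dots,1)\in P^+$.

In both cases A and C, let $L(\lambda)$ be the irreducible $\fgt$-module of level $k$ with highest weight $\Lambda_\lambda$, and let $h_\lambda$ be its lowest conformal weight.

\begin{lem}\label{lem:comb}
{\rm(i)} The map $\lambda\mapsto\Lambda_\lambda$ is a bijection from $P^+$ onto the set of $\fg_{\bar0}$-dominant integral weights with $a_m,a_m+1,\dots,a_1-p\in B$.\\
{\rm(ii)} $\sigma^uL(\lambda)\cong L(\lambda+m\varpi)$.\\
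{\rm(iii)} $2\kappa h_\lambda=p\|\lambda\|-\chi(\lambda)/d$. This formula also holds in case C.
\end{lem}

\begin{proof}
(i) The weights \eqref{eq:AB} satisfy the condition. Conversely, the interval $[a_m,a_1-p]$ is non-empty because $p<m$. After a shift all entries are integers, and this interval divides $\Z\setminus B$ into a lower and an upper part. List the lower part, then $A$, then the upper part increased by $p$, as a sequence $(e_j)$ with $e_1=a_m$. A unique further shift gives $e_j=j$ for $j\ll0$. The sequence omits exactly $n+p-m=N$ integers, which determine $\lambda$.

(ii) By induction on $l$, just before $\ve_{m+1-l}$ moves, its entry is $e_l$ and
\[
\Z\setminus B=\{e_j\mid j<l\}\cup\{e_j-p\mid j\ge l+m\}.
\]
Since $e_l<e_{l+m}-p$, its entry becomes $e_{l+m}-p$. In the next $u-1$ applications of $\sigma$ the differences $a_i-b_j$ are not integers, so the chain changes nothing. As $u\kappa=p$, the effect of $\sigma^u$ is to replace $e_j$ by $e_{j+m}$ in \eqref{eq:AB}. A common shift by $-m$ gives the claim.

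(iii) Let $t$ be the number of positive $\lambda_i$. Then $e_m=m+t$. By \eqref{eq:AB}, for any function $f$ the sum $\sum f(a_i)-\sum f(b_j)$ exceeds its value at $\lambda=0$ by
\[
\sum_{i\le t}\big(f(m+i)-f(m+i-\lambda_i)\big)+\sum_{i>t}\big(f(m+i-p)-f(m+i-p-\lambda_i)\big).
\]
Up to a constant, the Casimir eigenvalue is $\sum a_i^2-\sum b_j^2-\tau(\sum a_i-\sum b_j)^2$. Taking $f(x)=x$ and $f(x)=x^2$ gives the formula. In case C it is \eqref{eq:cas}.
\end{proof}

\subsection{Irreducible modules and rigidity}

\begin{prop}\label{prop:exist}
Let $N\ge0$ be arbitrary, and let $\lambda$ be a partition of $r$ with at most $\min(N,n)$ rows. Then there is a surjection $W(E^*)^{\bt r}\bt W(E_\lambda)\to V$. In particular $W(E_\lambda)\ne0$, so $L(\lambda)$ is a $V$-module.
\end{prop}

\begin{proof}
Let $b$ be the removable box of $\lambda$ with the largest content. Realize $S_\lambda(E^+)$ inside $E^+\otimes S_{\lambda-b}(E^+)$. Contraction with the first factor is a surjection $\phi:E^*\otimes E_\lambda\to E_{\lambda-b}$. By induction on $r$ it suffices to check the hypothesis of Lemma~\ref{lem:res} for $\phi$.

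Let $K\subseteq E^*\otimes E_\lambda$ be the common kernel of the $r$ contractions. On $K$ the operator $d\Omega-\tau r$ is zero in case A. In case C it is minus a Jucys--Murphy element, so its eigenvalues have the form $-\ct(b')\le N$, with $b'$ an addable box. Since $E^*\otimes S_\lambda(E^+)$ generates $E^*\otimes E_\lambda$, the quotient by $K$ embeds in a direct sum of modules $E_{\lambda-b'}$ with $b'$ removable. By \eqref{eq:cas}, the corresponding eigenvalue is $\ct(b')-h^\vee$ in case A and $\ct(b')+1-2h^\vee$ in case C.

Now $\ct(b)\ge1-N$. It follows that every eigenvalue of $d\Omega$ has the form $d\omega+t$ with $t$ an integer less than $dp$. On the other hand, if $s>0$ and $ds\kappa$ is an integer, then $u$ divides $s$ and $ds\kappa\ge dp$.
\end{proof}

\begin{thm}\label{thm:class}
The irreducible ordinary $V$-modules are, without repetition, the $\sigma^rL(\lambda)$ with $\lambda\in P^+$ and $0\le r<u$ in case A, and the $L(\lambda)$ with $\lambda\in P^+$ in case C.
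\end{thm}

\begin{proof}
In case C, let $\Lambda=\sum\mu_i\ve_i+\sum\nu_j\eta_j$ be the highest weight of such a module. Proposition~\ref{prop:bound} gives $\mu_m\le\mu_1\le N<n$. By Kac's conditions for finite dimensionality \cite[Theorem 8]{K77}, $\nu_j=0$ for $j>\mu_m$. Hence $\Lambda=\Lambda_\lambda$ for a unique $\lambda\in P^+$.

In case A, $\sigma$ changes $a_m-b_1$ by $p/u$ modulo $\Z$. So after applying $\sigma^{-r}$ for some $0\le r<u$, we may use Proposition~\ref{prop:bound}. For $\mathfrak b_\theta$, the entry of $\ve_m$ is the least $y\in a_m+\Z_{\ge0}$ outside $B$, and the Weyl vector pairs with $\theta$ to $h^\vee-1$. The bound becomes $a_1-y<p$, which is the condition of Lemma~\ref{lem:comb}(i). The class of $a_m-b_1$ determines $r$.

All the listed modules are $V$-modules, by Proposition~\ref{prop:exist} and Lemma~\ref{lem:comb}(ii).
\end{proof}

\begin{lem}\label{lem:flow}
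In case A, let $H$ be a highest weight $V$-module with highest weight $\Lambda_\lambda$. Then every irreducible subquotient of $H$ is some $L(\mu)$ with $|\mu|=|\lambda|$ and $\chi(\mu)\le\chi(\lambda)$.
\end{lem}

\begin{proof}
We first show that an ordinary $V$-module which is a highest weight module for one Borel subalgebra of the chain is so for its neighbours. Let $v$ be the highest weight vector and $\beta$ the odd simple root in question. Either $v$ or $\fg_{-\beta}v$ provides a new highest weight generator, unless the weight of $v$ is orthogonal to $\beta$ and $\fg_{-\beta}v$ is non-zero, and hence singular.

In that event there are two irreducible ordinary $V$-modules with the following property. Just before some $\ve_i$ passes some $\eta_j$, their entries at $(\ve_i,\eta_j)$ are $(x,x)$ and $(x+1,x+1)$, and all their other entries agree. Both are of the form $L(\nu)$. Let $e,e'$ be their sequences \eqref{eq:AB}, shifted along with the entries, and put $l=m+1-i$. We use the proof of Lemma~\ref{lem:comb}(ii).

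The common entries of $\eta_{j+1},\dots,\eta_n$ exceed $x+1$, as we see from the second module. So in the first module $\ve_i$ ends with entry $x+1$, that is, $e_{l+m}-p=x+1$. The common entries of $\eta_1,\dots,\eta_{j-1}$ are at most $x$, as we see from the first module. So in the second module the entry of $\ve_i$ has not yet changed, that is, $e'_l=x+1$. Since $m\ge2$, comparison of the other $\ve$-entries gives $e_{l+1}=e'_{l+1}$. Therefore
\[
x+1=e'_l<e_{l+1}\le e_{l+m}-(m-1)\le e_{l+m}-p=x+1,
\]
a contradiction.

It follows that $\sigma^rH$ is a highest weight $V$-module for all $r\in\Z$. The irreducible subquotients of $H$ have integral weights, so they are of the form $L(\mu)$. Lemma~\ref{lem:comb}(ii) gives $h_{\mu+t\varpi}\ge h_{\lambda+t\varpi}$ for all $t\in m\Z$. For $\pm t\gg0$, Lemma~\ref{lem:comb}(iii) gives
\[
2\kappa(h_{\mu+t\varpi}-h_{\lambda+t\varpi})=\chi(\lambda)-\chi(\mu)+p(\pm1-2t\tau)(|\mu|-|\lambda|).
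\]
Letting $t\to\pm\infty$ proves the lemma.
\end{proof}

\begin{thm}\label{thm:ribbon}
The category $\KL$ is the category of $C_1$-cofinite grading-restricted generalized $V$-modules, and it is a ribbon supercategory.
\end{thm}

\begin{proof}
A highest weight $V$-module has finitely many isomorphism classes of irreducible subquotients. In case A this follows from Lemma~\ref{lem:flow} and spectral flow. In case C it holds because $h_\mu\to-\infty$ as $|\mu|\to\infty$. Conformal weight spaces are finite-dimensional, so such a module has finite length. By Lemma~\ref{lem:flag}, so does every $C_1$-cofinite module. Conversely, modules of finite length are $C_1$-cofinite and are closed under contragredients. Now apply Theorem~\ref{thm:HM}.
\end{proof}

Let $\KLo$ be the full subcategory of modules whose composition factors are among the $L(\lambda)$. In case C it is $\KL$. In case A it is the tensor subcategory of modules whose weights pair integrally with $\ve_m-\eta_1$.

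\begin{lem}\label{lem:ext}
{\rm(i)} If $\lambda=\mu$, or if $\lambda-\mu$ is not in the root lattice of $G$, then every extension of $L(\lambda)$ by $L(\mu)$ in $\KL$ splits, for either choice of parities.\\
{\rm(ii)} If $N\ge1$, then $W(E)$ and $W(E^*)$ are irreducible.
\end{lem}

\begin{proof}
(i) Let $M$ be a non-split extension with $\lambda\ne\mu$. A maximal weight of $M$ has multiplicity one, so $M$ or $M^\vee$ is a highest weight module. Then $|\lambda|=|\mu|$ in case A by Lemma~\ref{lem:flow}. In case C, $|\lambda|\equiv|\mu|\pmod 2$, because the roots of $\fg$ have even coordinate sum.

Now let $\lambda=\mu$. The subalgebra $\fh\cap[\fg_{\bar0},\fg_{\bar0}]$ acts semisimply on $M$, and in case C it equals $\fh$. In case A we have $a_m\in B$, so some Borel subalgebra of the chain has an odd simple root $\beta$ orthogonal to the highest weight. The two-dimensional generalized highest weight space of $M$ is killed by $\fg_{\pm\beta}$, and hence by $[\fg_\beta,\fg_{-\beta}]$. In both cases $\fh$ therefore acts on this space by scalars. A homogeneous vector in it that lies outside the submodule generates a complement.

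(ii) By the Chevalley automorphism it suffices to treat $W(E)$. In case A use Lemma~\ref{lem:flow}, since $\square$ is the unique minimum of $\chi$ on $\{\mu\in P^+\mid|\mu|=1\}$. In case C, let $L(\mu)$ be a composition factor. Then $|\mu|$ is odd, and it suffices to show that $h_\mu\le h_\square$.

Suppose first that $N\le-2h^\vee$. By \eqref{eq:cas}, the $t$-th column of $\mu$, of length $j\ge1$, contributes $j(2h^\vee+j-2t)<0$ to $4\kappa h_\mu$. For $t=1$ this equals $4\kappa h_\square+(j-1)(2h^\vee+j-1)\le4\kappa h_\square$.

Suppose next that $N>-2h^\vee$. Put $x_i(\mu)=\mu_i+1-i-h^\vee$ for $i\le N$. Then $|x_i(\square)|\le p$, and $4\kappa h_\mu+\sum x_i(\mu)^2$ does not depend on $\mu$. Write $\Lambda_\mu+\rho=\sum a_i\ve_i+\sum b_j\eta_j$. Adding one box at a time shows that $\sum f(a_i)-\sum f(b_j)+\sum f(x_i(\mu))$ does not depend on $\mu$, for any even function $f$.

By the Kac--Kazhdan condition (see \cite[Lemma 2.1]{LW}), the highest weight of $L(\mu)$ is reached from that of $L(\square)$ by integral even reflections and by subtracting isotropic roots orthogonal to the shifted weight. For each root $\xi+s\delta$ used, $u$ divides $s$. So the reflections act on $(a,b)$ as signed permutations modulo $2p$, and the other steps replace a pair $a_i\equiv\pm b_j\pmod{2p}$ by another such pair. Taking $f$ of period $2p$, we see that the $x_i(\mu)$ agree with the $x_i(\square)$ up to order, signs and multiples of $2p$. Hence $\sum x_i(\mu)^2\ge\sum x_i(\square)^2$.
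\end{proof}

\section{Equivalence with the quantum group category}

In this section we compare tensor powers of the natural objects in $\KL$ and $\U$, and extend the comparison to an equivalence. Until Theorem~\ref{thm:main} we assume $N\ge1$.

\subsection{Tensor powers}

Put $X=L(\square)=W(E)$ and $X^r=X^{\bt r}$. Rigidity gives $(M_1\bt M_2)^\vee\cong M_1^\vee\bt M_2^\vee$, so tensor products of copies of $X$ and $X'$ are fixed by $\vee$.

\begin{lem}\label{lem:dim}
$\dim\Hom(X^r,X^s)\le\dim\Hom(Y^{\otimes r},Y^{\otimes s})$.
\end{lem}

\begin{proof}
We claim that $X^r$ is filtered by highest weight modules, of which at most $n_r(\lambda)$ have highest weight $\Lambda_\lambda$, and that in case A their top levels are the $E_\lambda$. Let $H$ be one of these modules. By Lemma~\ref{lem:top}, $\ov{X\bt H}$ is a quotient of $E\otimes\ov H$, and we apply Lemma~\ref{lem:flag}.

In case A, $E\otimes E_\lambda=\bigoplus_bE_{\lambda+b}$. A summand with $N+1$ rows has a weight $\xi$ with $(\xi,\theta)=N+1$, so it is excluded by Proposition~\ref{prop:bound}. In case C, $E\otimes\ov H$ is filtered by quotients of Verma modules, one of highest weight $\Lambda_\lambda+\xi$ for each weight $\xi$ of $E$. By Theorem~\ref{thm:class} only weights $\Lambda_\mu$ with $\mu\in P^+$ survive, and then $\mu$ differs from $\lambda$ by one box. The claim follows by induction.

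For highest weight modules $H_1,H_2$, the space $\Hom(H_1,H_2^\vee)$ has dimension at most one, and it vanishes unless the highest weights agree. Since $X^s\cong(X^s)^\vee$, we get the bound $\sum_\lambda n_r(\lambda)n_s(\lambda)$. Now use (Q1).
\end{proof}

For a partition $\lambda\in P^+$ put $\nabla(\lambda)=W(E_\lambda)^\vee$. Its socle is $L(\lambda)$.

\begin{lem}\label{lem:KZ}
Let $r=|\lambda|$. Then $\Hom(X^r,\nabla(\lambda))$ is a non-zero submodule of a $\Br_r$-module with the same character as $\Hom(Y^{\otimes r},\nabla_q(\lambda))$. If $\lambda$ is a Steinberg weight, the two $\Hom$ spaces are isomorphic $\Br_r$-modules.
\end{lem}

\begin{proof}
By Proposition~\ref{prop:exist} and Lemma~\ref{lem:ext}(ii), there is a non-zero map $(X')^{\bt r}\to W(E_\lambda)'$. Twisting by the Chevalley automorphism gives a non-zero map $X^r\to\nabla(\lambda)$.

To such a map associate its correlation function on the top levels. This is a solution of the KZ equations with values in
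\[
\Hom_\fg(E^{\otimes r},E_\lambda^\vee)\cong\Hom_\fg(E_\lambda,E^{\otimes r}).
\]
It determines the map by the Ward identities, and the braiding acts on it by analytic continuation \cite{HL99}. Vectors of weight $\Lambda_\lambda$ in $E^{\otimes r}$ lie in $(E^+)^{\otimes r}$. So the displayed space is the Specht module of $\lambda$, and $\Omega_{ij}/\kappa$ acts on it as $\hbar(\mathsf P_{ij}+\tau)$, where $\hbar=-1/d\kappa$. These are also the KZ equations of $G$, for the form $\langle\cdot,\cdot\rangle$, on the multiplicity space of $\lambda$ in the $r$-th tensor power of the natural module.

Let $\hbar$ vary, with $q=e^{\pi i\hbar}$. For generic $\hbar$ the monodromy representation is $\Hom(Y^{\otimes r},\nabla_q(\lambda))$, by the Drinfeld--Kohno theorem \cite{Dr,Ko}. This space is cut out by linear equations depending continuously on $q$, and it has constant dimension by (Q1). So both characters are continuous in $\hbar$, and they agree for all $\hbar$. For a Steinberg weight the quantum representation is irreducible by (Q1) and (Q2), which gives the last claim.
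\end{proof}

Let $\R$ be the braiding on $X\bt X$ or on $Y\otimes Y$. By Lemma~\ref{lem:comb}(iii), $X$ and $Y$ have the same twist $\vartheta$. In case C both are self-dual, and their evaluation maps satisfy $\mathrm{ev}\circ\R=\vartheta^{-1}\mathrm{ev}$. For $X$ this holds because the form on $E$ is supersymmetric, and for $Y$ both scalars are $-q^{-2N-1}$. So both objects give invariants of framed tangles, oriented in case A and unoriented in case C. Put $\mathsf e=0$ in case A and $\mathsf e=\mathrm{coev}\circ\mathrm{ev}$ in case C. The object $Y$ satisfies the HOMFLY or Kauffman relation \cite{Tu}
\begin{equation}\label{eq:skein}
q^{-\tau}\R-q^{\tau}\R^{-1}=(q-q^{-1})(1-\mathsf e).
\end{equation}

\begin{lem}\label{lem:skein}
The object $X$ satisfies \eqref{eq:skein} and has the same categorical dimension as $Y$.
\end{lem}

\begin{proof}
We first show that $y=(q^{-\tau}\R-q)(q^{-\tau}\R+q^{-1})$ lies in $\C\mathsf e$.

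Suppose that we are in case A, or in case C with $p=1<N$. Then $E\otimes E$ is the direct sum of the symmetric tensors (traceless in case C), the skew tensors, and in case C the invariant line. The corresponding conformal weights strictly increase in this order. The surjection $E\otimes E\to\ov{X^2}$ intertwines $\mathsf Pe^{\pi i\Omega/\kappa}$ with $\R$. Filter $X^2$ by the submodules generated in conformal weights at most $h_{(2)}$ and at most $h_{(1,1)}$. Then $q^{-\tau}\R$ acts on the first two subquotients by $q$ and $-q^{-1}$. The third is $0$ in case A and a quotient of $V$ in case C. So $y\in\C\mathsf e$.

Otherwise we are in case C, with $q\ne-q^{-1}$ or $N=1$. By Lemma~\ref{lem:KZ}, $\End(X^2)$ acts by distinct characters on the lines $\Hom(X^2,\nabla(\lambda))$, where $\lambda\in P^+$ and $|\lambda|=2$. By Lemma~\ref{lem:dim} their common kernel has dimension at most one. It contains $y$ and $\mathsf e\ne0$, so again $y\in\C\mathsf e$.

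This proves \eqref{eq:skein} in case A. In case C the difference of its two sides is $t\mathsf e$ for a scalar $t$. A quarter turn of tangles exchanges $\R$ with $\R^{-1}$ and $1$ with $\mathsf e$, so it negates this difference. Thus $t\cdot1=-t\mathsf e$. Since $\mathsf e$ kills $\Hom(X^2,\nabla((2)))\ne0$, we get $t=0$.

If $q^2\ne1$, the partial trace of \eqref{eq:skein} determines the dimension from $\vartheta$. If $q^2=1$, we are in case A, all dominant weights are Steinberg weights, and $q^{-1-\tau}\R$ defines actions of the symmetric groups. By Lemmas~\ref{lem:dim} and~\ref{lem:KZ}, the actions on $X^r$ and $Y^{\otimes r}$ have the same kernel. So on both sides the antisymmetrizers satisfy $y_{N+1}=0\ne y_N$. The partial trace of $y_{N+1}$ is $(\dim-Nq^{-1-\tau}\vartheta)y_N$, which again determines the dimension.
\end{proof}

Let $\mathcal T\subset\U$ consist of the summands of direct sums of tensor products of copies of $Y$ and $Y^*$, with either parity. It contains all projectives. Indeed, each irreducible $L$ is a subquotient of some $T\in\mathcal T$. The projective and injective object $\St\otimes\St^*\otimes L$, which surjects onto $L$, is then a summand of $\St\otimes\St^*\otimes T$.

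\begin{prop}\label{prop:F0}
There is a fully faithful ribbon functor $F_0:\mathcal T\to\KLo$ with $F_0(Y)=X$.
\end{prop}

\begin{proof}
Let $\mathcal S$ be the linear category of framed tangles modulo \eqref{eq:skein} and the common values of the twist and the loop. By Lemma~\ref{lem:skein} there are ribbon functors $\Phi_X:\mathcal S\to\KLo$ and $\Phi_Y:\mathcal S\to\U$. Endomorphisms of $r$ parallel strands in $\mathcal S$ are linear combinations of braids \cite{Tu,MW}; in case C we use $q^2\ne1$ to eliminate $\mathsf e$. By (Q1) and duality, $\Phi_Y$ is full.

We claim that $\ker\Phi_X\subseteq\ker\Phi_Y$. If not, $\Phi_Y(\ker\Phi_X)$ is a non-zero tensor ideal, so it contains a surjection $f:T\to\mathbf 1$. Let $\pi\in\End(Y^{\otimes r})$, where $r=|\lambda_0|$, be a projection onto $\St$. As $\St$ is projective, $\pi$ factors through $f\otimes\pi$ and so lies in the ideal. Hence some element of $\C\Br_r$ acts as zero on $X^r$ and as $\pi$ on $Y^{\otimes r}$. This contradicts Lemma~\ref{lem:KZ} for $\lambda_0$.

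Thus each morphism space in the image of $\Phi_X$ surjects onto the corresponding morphism space of $\U$. By Lemma~\ref{lem:dim} and duality, these surjections are bijective, $\Phi_X$ is full, and there are no odd maps between the objects in its image. Passing to sums, summands and parity shifts gives $F_0$.
\end{proof}

\subsection{The equivalence}

\begin{prop}\label{prop:F}
The functor $F_0$ extends to an exact fully faithful ribbon functor $F:\U\to\KLo$, and $F(L_q(\lambda))\cong L(\lambda)$ for all $\lambda\in P^+$.
\end{prop}

\begin{proof}
An exact sequence with terms in $\mathcal T$ splits after tensoring with $\St$. Tensoring with $F_0(\St)\ne0$ is exact and faithful, so $F_0$ preserves such sequences. Define $F$ by applying $F_0$ to projective presentations. Then $F$ extends $F_0$, and it is exact because projective resolutions stay exact. The monoidal structure, and its compatibility with braiding and twist, extend from projectives by right exactness. Every object has a projective presentation and an injective copresentation in $\mathcal T$, so $F$ is fully faithful.

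Every $M\in\U$ is the image of a map between direct sums of tensor products of $Y$ and $Y^*$. The images of these sums under $F$ are fixed by $\vee$, and $F$ is full. So $F(M)^\vee\cong F(M^\dagger)$ for an anti-equivalence $\dagger$ of $\U$. Let $M$ be irreducible and let $S$ be an irreducible quotient of $F(M)$. The composite $F(M)\to S\cong S^\vee\to F(M^\dagger)$ is non-zero, so it comes from an isomorphism $M\to M^\dagger$. Hence $F(M)$ is irreducible.

The composition factors of $Y^{\otimes r}$ are indexed by the finite set $P_r=\{\lambda\mid n_r(\lambda)\ne0\}$. For $\lambda\in P_r$, Lemma~\ref{lem:KZ} shows that $L(\lambda)$ occurs in $X^{|\lambda|}$, which is a quotient of $X^r$. So $F(L_q(\lambda))\cong L(\tilde\lambda)$ for a permutation $\lambda\mapsto\tilde\lambda$ of $P_r$. If $\lambda$ is a Steinberg weight, the same lemma gives a non-zero map $F(L_q(\lambda))\to\nabla(\lambda)$, so $\tilde\lambda=\lambda$.

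For any $\mu\in P_r$, the weight $\nu=\lambda_0+dp\mu$ is a Steinberg weight, and $L_q(\nu)$ is a summand of $\St\otimes L_q(\mu)^{\otimes dp}$. Hence $L(\nu)$ is a summand of $L(\lambda_0)\bt L(\tilde\mu)^{\bt dp}$. For a partition $\lambda$, the module $\ov{L(\lambda)}$ is a subquotient of $S_\lambda(E)$ containing $S_\lambda(E^+)$. So the maximum, over its weights in $E^{\otimes|\lambda|}$, of the sum of the coefficients of $\eta_1,\dots,\eta_j$ is $\lambda_1+\dots+\lambda_j$. Lemma~\ref{lem:top} now gives
\[
\mu_1+\dots+\mu_j\le\tilde\mu_1+\dots+\tilde\mu_j\qquad(1\le j\le N).
\]
Summing over $\mu\in P_r$ shows that these are equalities, so $\tilde\mu=\mu$.

It remains to treat weights with negative parts in case A. Spectral flow of intertwining operators \cite{Li97} gives $\sigma V\bt M\cong\sigma M$. By Lemma~\ref{lem:comb}(ii), $\sigma^u$ is therefore tensoring with $L(m\varpi)\cong F(L_q(m\varpi))$. This reduces the claim to partitions.
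\end{proof}

\begin{thm}\label{thm:main}
Let $\fg=sl(m|n)$ with $m\ne n$ and $G=GL_N$, or let $\fg=osp(2n|2m)$ with $n\ge2$ and $G=Sp_{2N}$. Let $k$ satisfy \eqref{eq:level} with $0\le N<n$. Then there is an equivalence of ribbon supercategories
\[
F:\mathrm{Rep}_q(G)\bt\mathrm{sVec}\longrightarrow\KLo,\qquad F(L_q(\lambda))\cong L(\lambda).
\]
For $osp(2n|2m)$ we have $\KL=\KLo$. For $sl(m|n)$ the module $J=\sigma V$ is invertible, and
\[
\KL=\bigoplus_{r=0}^{u-1}J^{\bt r}\bt\KLo,
\]
where $J^{\bt u}\cong F(\det^{\otimes m})$ up to parity. The twist of $J^{\bt r}$ is $e^{\pi ir^2kmn/(n-m)}$, and the double braiding of $J$ with a module $M$ is given by $e^{2\pi iz(0)}$ on $M$.
\end{thm}

\begin{proof}
The statements about $J$ follow from $J\bt M\cong\sigma M$, Theorem~\ref{thm:class}, Lemma~\ref{lem:comb}(ii), the formula for $L(0)$ on $\sigma M$ and the balancing identity. For $N=0$, the equivalence follows from Theorem~\ref{thm:class} and Lemma~\ref{lem:ext}(i).

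Let $N\ge1$, and let $\mathcal D$ be the essential image of $F$. By Proposition~\ref{prop:F} it contains all irreducible objects of $\KLo$. By fullness and induction on length, it is closed under subquotients. Let $\Gamma M$ be the largest submodule of $M\in\KLo$ that lies in $\mathcal D$. Adjunction gives
\begin{equation}\label{eq:Gamma}
\Gamma(D\bt M)=D\bt\Gamma M\qquad(D\in\mathcal D).
\end{equation}

Suppose that $\mathcal D\ne\KLo$. Then some extension $0\to D_1\to M_1\to D_2\to0$ with $D_i\in\mathcal D$ does not lie in $\mathcal D$. Tensor it with $D_1'$ and push out along the evaluation. We obtain
\[
0\longrightarrow V\longrightarrow M\longrightarrow D\longrightarrow0,\qquad D\in\mathcal D.
\]
Here $M\notin\mathcal D$, because $M_1$ embeds in $D_1\bt M$. Replacing $M$ by a submodule, we may assume that $M/\Gamma M\cong L(\mu)$ is irreducible. By Lemma~\ref{lem:ext}(i), $M$ is a direct sum indexed by cosets of the root lattice of $G$. The summands for non-zero cosets embed in $D$, so $\mu$ lies in the root lattice.

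The double braiding minus the identity on $X\bt M$ kills $X\bt V$. Its image is a quotient of $X\bt D$, so it lies in $X\bt\Gamma M$ by \eqref{eq:Gamma}. Hence the double braiding of $X$ and $L(\mu)$ is trivial, and so is that of $Y$ and $L_q(\mu)$. Consider the tensor product of the $i$-th basis vector of $Y$ and the highest weight vector of $L_q(\mu)$. By triangularity of the $R$-matrix, the diagonal coefficient of the double braiding at this vector is $q^{2\mu_i}$. Thus $\mu\in dp\Z^N$, and $0$ is a weight of $L_q(\mu)$ by (Q3).

Choose a Steinberg weight $\lambda$ such that $\lambda+\xi$ is dominant for every weight $\xi$ of $L_q(\mu)$. The character of $L_q(\lambda)\otimes L_q(\mu)$ is the sum of the Weyl characters of the weights $\lambda+\xi$. So $L_q(\lambda)$ is a composition factor, and hence a summand. With $Z=L(\lambda)$ we obtain a non-zero homogeneous map $f:Z\to Z\bt L(\mu)$. It lifts to $Z\bt D$, because $Z$ is projective in $\mathcal D$. The kernel of $Z\bt M\to Z\bt D$ is $Z$, which has no self-extensions by Lemma~\ref{lem:ext}(i). So $f$ lifts further to $Z\bt M$. By \eqref{eq:Gamma} the lift takes values in $Z\bt\Gamma M$, and therefore $f=0$. This contradiction shows that $F$ is essentially surjective.
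\end{proof}

In particular $L(\lambda)\bt L(\mu)\cong F(L_q(\lambda)\otimes L_q(\mu))$, the category $\KL$ has enough projectives, and the Grothendieck ring of $\KLo$ modulo parity is the representation ring of $G$.

\begin{cor}\label{cor:main}
Let $\fg$ and $k$ be as in Theorem~\ref{thm:main}.\\
{\rm(i)} $\fh(0)$ acts semisimply on every grading-restricted generalized $V$-module.\\
{\rm(ii)} $\KL$ has finitely many irreducible objects if and only if $N=0$.\\
{\rm(iii)} In case A, $\KL$ is semisimple if and only if $N\le1$ or $p=1$. In case C, it is semisimple if and only if $N=0$ or $N=p=1$.\\
{\rm(iv)} For $sl(m|n)$ at boundary admissible level, the fusion rules are those of $\Z/u\Z$ up to parity, and the double braiding of $J^{\bt r}$ and $J^{\bt s}$ is $e^{-2\pi i\,mnrs/u}$. The transparent objects form $\mathrm{sVec}$ if and only if $\gcd(u,mn)=1$.
\end{cor}

\begin{proof}
(i) Such a module is a union of finitely generated submodules, which lie in $\KL$ by Theorem~\ref{thm:ribbon}. They are subquotients of sums of tensor products of irreducible modules, and these products are spanned by weight vectors.

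(iii) If all $\ell_i=1$, the unit of $\U$ is projective. Otherwise the irreducible object $\St$ has quantum dimension zero by the Weyl formula, so $\U$ is not semisimple.

Part (ii) follows from Theorem~\ref{thm:class}. Part (iv) follows from $k(z,z)=mn(1-1/u)$, which holds for $N=0$.
\end{proof}

Finally, we show that the hypothesis $N<n$ cannot be weakened.

\begin{prop}\label{prop:sharp}
Let $k$ satisfy \eqref{eq:level} with $N\ge n$. In case A, $V$ has uncountably many irreducible ordinary modules, and it has an ordinary module on which $\fh(0)$ does not act semisimply. In case C, $V$ has an irreducible ordinary module whose highest weight is not of the form \eqref{eq:hook}.
\end{prop}

\begin{proof}
Put $\Lambda(t)=n\sum\ve_i+t\sum\eta_j$. For $t\in\Z_{\ge0}$ this is $\Lambda_\lambda$, where $\lambda$ has $n$ rows of length $m+t$. By Proposition~\ref{prop:exist} it is the highest weight of a $V$-module. In case C, take $t=1$ and twist by the automorphism $\eta_n\mapsto-\eta_n$.

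In case A, let $K_t$ be the Kac module induced from the character $\Lambda(t)$ of $\fg_0\oplus\fg_1$, and write the Zhu algebra of $V$ as $U(\fg)/I$. For $t\in\Z_{\ge0}$ we have $a_i>n\ge b_j$, so $K_t$ is typical and irreducible, and $I$ annihilates it. The matrix coefficients of $K_t$ are polynomials in $t$, so $I$ annihilates the whole family over $\C[t]$. This gives an irreducible ordinary module for every $t\in\C$.

The Casimir eigenvalue of $K_t$ has degree two in $t$. Let $t_0$ be its critical point, and let $T$ be the family over $\C[t]/(t-t_0)^2$. The Casimir operator is scalar on $T$, while $z$ is not semisimple. So $W(T)$, whose top level is $T$, is the required ordinary module.
\end{proof}

\end{document}
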